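# The Casimir invariants of loop vector fields on the torus and the Lie-algebraic structure of periodic heavenly type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Adler–Kostant–Symes (AKS) scheme for heavenly type equations presupposes $n$ Casimir invariants of the loop Lie algebra of vector fields on $\mathbb T^n$. We find all such invariants with smooth gradient, local or not. For each value of the spectral parameter there is one if $n$ is odd, there are two if $n=2$, and there is none if $n\ge4$ is even. The two invariants for $n=2$ are nonlocal. They make the full two-component Lax–Sato hierarchy Hamiltonian for infinitely many compatible local brackets. Every smooth doubly periodic solution of the hyper-Hermitian equation, and of the second Plebański equation, is a trajectory of the resulting flows. An extended Lie algebra gives the same conclusion for Lax–Sato systems in every dimension. The odd-dimensional invariant yields local bi-Hamiltonian hierarchies.

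## 1. Introduction

The problem of describing the vector fields that commute with a given one goes back to Buhl and Pfeiffer; see the account in [1]. Its modern form concerns commuting operators
$$
\mathcal L_b=\frac{\partial}{\partial t_b}+B_b(t,x;\lambda),\tag{1.1}
$$
where the $B_b$ are vector fields in $x$ depending on a spectral parameter $\lambda$. Such Lax–Sato systems were developed by Takasaki and Takebe [4] and by Bogdanov, Dryuma and Manakov [5]. Their compatibility conditions include the equations of Plebański [6], Mikhalev–Pavlov [7] and Dunajski [8].

Hentosh, Prykarpatsky, Blackmore and Prykarpatski [1] derived such equations from the AKS scheme on the loop algebra of vector fields on $\mathbb T^n$. Their Proposition 3.3 says that Casimir invariants generate commuting flows of a seed element $l$, and that the projected gradients form a Lax pair. The scheme was extended to further equations in [2], and its Poisson brackets were computed for particular seeds in [3].

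These works leave two questions open. First, the determining equation for the gradients is solved only at a chosen seed, so it is not known whether the Casimir functionals exist for $n\ge2$. Second, the chosen seeds can impose additional equations. For example, the Mikhalev–Pavlov seed $(\lambda-2u_x)dx$ forces $u_{xy}+3u_xu_{xx}=0$. The reduced flows for this seed and for the Plebański seed are written out in [3].

In the present work we settle both questions for periodic systems polynomial in $\lambda$.

- Theorem 3.6 classifies the Casimir invariants on arbitrary open sets of seeds, for every $n$. In particular, $n$ independent ones exist exactly when $n\le2$.
- Theorem 4.3 shows that for $n\le2$ the AKS flows are the whole Lax–Sato hierarchy, and that every smooth periodic solution arises from them.
- Theorem 6.1 gives such a representation in every dimension, on a semidirect extension with local Casimir invariants.

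The case $n=1$ of the Hamiltonian formalism goes back to Mikhalev [7]. The odd-dimensional invariant is not new: it belongs to Kirillov's geometry of moments [12]; see also [13]. Our classification is similar in spirit to the uniqueness theorem for helicity [14], but it rests on Hörmander's theory of unsolvable equations [15]. The absence of small divisors for elliptic vector fields on a torus was exploited by Melin and Sjöstrand [17]. The construction in Section 2 is an analogue of Drinfeld–Sokolov abelianization [18]. Section 6 follows the idea of cotangent extension used for $n=1$ by Ovsienko and Roger [9] and by Sergyeyev and Szablikowski [10]. A multi-Hamiltonian structure of the second Plebański equation on a different phase space is given in [11].

## 2. Periodic Lax–Sato systems and their invariants

### 2.1. The hierarchy

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, $\partial_j=\partial/\partial x_j$, and let $\mathcal G$ be the Lie algebra of smooth complex vector fields on $\mathbb T^n$. We write $L_X$ for the Lie derivative and $d$ for the differential along the torus. For a formal Laurent series in $\lambda^{-1}$, the subscripts $+$ and $-$ select the nonnegative and the negative powers of $\lambda$.

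A *dressing* is a formal series
$$
\Psi=(\psi^1,\dots,\psi^n)=x+\sum_{s\ge1}\Psi_s(x)\lambda^{-s},
$$
where each $\Psi_s\in C^\infty(\mathbb T^n;\mathbb C^n)$ has zero mean. Let $X_j=\partial_j+O(\lambda^{-1})$ be the frame dual to $d\psi^1,\dots,d\psi^n$. These fields commute. The Lax–Sato hierarchy, in differentiated form, is
$$
\frac{\partial\, d\psi^i}{\partial t_{j,r}}=-L_{A_{j,r}}d\psi^i,\qquad A_{j,r}=(\lambda^rX_j)_+,\quad r\ge0.\tag{2.1}
$$
The right-hand side equals $d\big((\lambda^rX_j)_-\psi^i\big)$, so (2.1) is an evolution of dressings.

Equation (2.1) gives $\partial X_i/\partial t_{j,r}=-[A_{j,r},X_i]$. Let $F,G$ be two of the fields $\lambda^rX_j$, with times $y,t$. Then the usual Lax relation holds:
$$
\partial_yG_+-\partial_tF_++[F_+,G_+]=\big([F_-,G_-]-[F,G]\big)_+=0.\tag{2.2}
$$

### 2.2. Every periodic system has a dressing

Let $\Omega\subset\mathbb R^N$ be open, with $N\ge n$. A *periodic Lax–Sato system* is a family of pairwise commuting operators (1.1), $b=1,\dots,N$, such that $B_b\in C^\infty(\Omega;\mathcal G)[\lambda]$ and
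$$
B_j=\lambda\partial_j+U_j(t,x),\qquad j=1,\dots,n .
$$
Put $K_j=\partial_{t_j}+U_j$. Commutativity gives $[K_i,K_j]=0$ and $[\partial_i,K_j]=[\partial_j,K_i]$.

We seek a dressing for which $\mathcal L_j\Psi$ is independent of $x$ for $j\le n$. With $\Psi_0=x$ and $\Psi_{-1}=0$, this means
$$
\partial_j\Psi_s+K_j\Psi_{s-1}=e_{j,s}(t),\qquad s\ge0,\tag{2.3}
$$
for some functions $e_{j,s}$. This holds for $s=0$. If it holds for some $s$, then
$$
\partial_iK_j\Psi_s-\partial_jK_i\Psi_s=K_j\partial_i\Psi_s-K_i\partial_j\Psi_s=\partial_{t_j}e_{i,s}-\partial_{t_i}e_{j,s}.
$$
The left side has zero mean and the right side is independent of $x$, so both vanish. Hence the periodic form $\sum_jK_j\Psi_s\,dx_j$ is closed. It can be written uniquely as $\sum_je_{j,s+1}dx_j-d\Psi_{s+1}$, with $\Psi_{s+1}$ of zero mean. This constructs $\Psi$ and proves that it is unique.

Now take any $b$ and put $f=\mathcal L_b\Psi=\sum f_s\lambda^{-s}$. Its coefficients are periodic, and $\mathcal L_jf=\mathcal L_b\mathcal L_j\Psi$ is independent of $x$. If $f_{s-1}$ is independent of $x$, then so is $\partial_jf_s$, which therefore vanishes. By induction $f=f(t;\lambda)$.

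Finally, $B_b=\sum_j(f^j-\partial_{t_b}\psi^j)X_j$ and $\partial_{t_b}\psi^j=O(\lambda^{-1})$. Taking polynomial parts gives $B_b=\sum_j(f^j_+X_j)_+$. We have proved the following.

**Proposition 2.1.** *Every periodic Lax–Sato system has a unique dressing $\Psi(t)$ such that*
$$
\partial_{t_b}d\psi^i=-L_{B_b}d\psi^i\quad\text{for all } b,i.\tag{2.4}
$$
*Moreover, each $B_b$ is a finite sum*
$$
B_b=\sum_{j,r}c_b^{j,r}(t)\,A_{j,r}.\tag{2.5}
$$

## 3. Vector fields on the torus: the Casimir invariants

### 3.1. The determining equation

Put $\mu=dx_1\wedge\dots\wedge dx_n$. The regular dual $\mathcal G^*$ consists of the *seeds* $l=a\otimes\mu$, where $a$ is a smooth complex 1-form. The pairing and the coadjoint action are
$$
\langle l,X\rangle=\int a(X)\,\mu,\qquad L_Xl=\big(L_Xa+(\operatorname{div}X)\,a\big)\otimes\mu,
$$
so that $\langle L_Xl,Y\rangle=-\langle l,[X,Y]\rangle$. Both spaces carry the $C^\infty$ topology. Complex coefficients are needed because the spectral parameter is complex. The Sobolev pairings of [1] differ from this one only by an invertible operator applied to $a$.

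An *invariant field* on an open set $\mathcal U\subset\mathcal G^*$ is a continuous map $Z:\mathcal U\to\mathcal G$ that is differentiable along real lines and satisfies the determining equation
$$
L_{Z(l)}\,l=0 .\tag{3.1}
$$
A *Casimir invariant* is a functional whose gradient is an invariant field. No locality is assumed. Differentiating (3.1) along $l+\varepsilon m$ gives
$$
L_Yl=-L_Zm,\qquad Y=\frac{d}{d\varepsilon}Z(l+\varepsilon m)\Big|_{\varepsilon=0}.\tag{3.2}
$$

### 3.2. Contact seeds

Let $n=2k+1$, and define the function $\Delta$ by $a\wedge(da)^k=\Delta\mu$. Near a point where $\Delta\neq0$ we have
$$
l=\alpha\otimes\nu,\qquad \alpha=\Delta^{-1/(k+2)}a,\qquad \nu=\alpha\wedge(d\alpha)^k .\tag{3.3}
$$
Let $R$ be the Reeb field, defined by $\alpha(R)=1$ and $i_Rd\alpha=0$.

If $L_Xl=0$, then $L_X\alpha=f\alpha$ for some function $f$. It follows that $L_X\nu=(k+1)f\nu$, so $(k+2)f=0$. Thus
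$$
L_Xl=0\iff L_X\alpha=0.\tag{3.4}
$$

We call $l$ a *contact seed* if $\Delta$ has no zeros and has a smooth $(k+2)$-th root on $\mathbb T^n$. This is an open condition. For a branch of the root put $\kappa(l)=\int\nu$. Integration by parts gives
$$
\delta\kappa=(k+1)\int\delta\alpha(R)\,\nu,\qquad \langle\delta l,R\rangle=\int\delta\alpha(R)\,\nu+\delta\kappa .
$$
Hence $\nabla\kappa=\frac{k+1}{k+2}R$, and $\kappa$ is a Casimir invariant by (3.4).

### 3.3. Elliptic seeds

Let $n=2$, $a=a_1dx_1+a_2dx_2$ and $D=\operatorname{Im}(\bar a_1a_2)$. We call $l$ *elliptic* if $D$ has no zeros.

For such a seed, $a$ is of type $(1,0)$ for a unique complex structure on $\mathbb T^2$. By uniformization there is a nowhere vanishing holomorphic form $\zeta$. We normalize it so that its cohomology class is $[dx_1+\tau\,dx_2]$. Write $l=\zeta\otimes\nu$ and put $\sigma=\int\nu$.

Consider the equation
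$$
\zeta\wedge dv=\nu-\sigma\,\zeta\wedge dx_2 .
$$
It is a $\bar\partial$-equation on a flat torus whose right side has zero integral. So it has a solution $v$, unique up to a constant. With $\eta=\sigma\,dx_2+dv$ we obtain
$$
l=\zeta\otimes(\zeta\wedge\eta),\qquad d\zeta=d\eta=0 .\tag{3.5}
$$

These data depend holomorphically on $l$. Indeed, $(c,v)\mapsto a\wedge(c\,dx_2+dv)$ is an isomorphism $\mathbb C\oplus(H^{s+1}/\mathbb C)\to H^s$ of Sobolev spaces, and it depends linearly on $a$. Its inverse determines $\zeta$. The same operator with $\zeta$ in place of $a$ determines $\eta$.

**Lemma 3.1.** *On elliptic seeds, $\sigma$ and $\tau$ are Casimir invariants. Their gradients form the frame $(E,F)$ dual to $(\zeta,\eta)$. Every solution of $L_Xl=0$ is a constant linear combination of $E$ and $F$.*

*Proof.* The class of $\delta\zeta$ is $\delta\tau\,[dx_2]$ and that of $\eta$ is $\sigma[dx_2]$. Therefore
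$$
\langle\delta l,E\rangle=\int\delta\zeta\wedge\eta+\delta\sigma=\delta\sigma,\qquad
\langle\delta l,F\rangle=\int\zeta\wedge\delta\zeta=\delta\tau .
$$
For $X=pE+qF$ we have
$$
L_Xl=dp\otimes\nu+\zeta\otimes(dp\wedge\eta+\zeta\wedge dq).
$$
This vanishes for constant $p,q$. Conversely, if it vanishes, then $dp\wedge\zeta=0$, so $p$ is holomorphic and hence constant. Then $\zeta\wedge dq=0$, so $q$ is constant too. ∎

### 3.4. Lewy points and generic seeds

We call $x$ a *Lewy point* of a complex vector field $W$ if $[W,\bar W]$ is not in the span of $W$ and $\bar W$ at $x$. Equivalently, some real covector at $x$ annihilates $W$ but not $[W,\bar W]$. This implies $W(x)\ne0$, and it is unaffected by multiplying $W$ by a nonvanishing function.

We use the following result of Hörmander [15, §6.2]; see also [16, §1].

**Hörmander's theorem.** *Let $P,Q$ be first-order differential operators with smooth coefficients on an open set $V\subset\mathbb R^n$, whose principal parts are the vector fields $W,W'$. Suppose that $Pv=Qf$ has a distribution solution on $V$ for every $f\in C_0^\infty(V)$. Then $W'(x)\in\mathbb C\,W(x)$ at every Lewy point $x$ of $W$.*

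**Lemma 3.2.** *Fix finitely many semialgebraic subsets $S_i$, of real codimensions $c_i$, in the space of $r$-jets of complex 1-forms at a point. There is a dense set of trigonometric polynomial seeds for which each set $\{x: j^r_xa\in S_i\}$ is a finite union of submanifolds of codimension at least $c_i$.*

*Proof.* Partition each $S_i$ into finitely many manifolds. Choose a finite-dimensional space $T$ of trigonometric polynomial forms that realizes every $r$-jet at every point. For a trigonometric polynomial $a$, the map $(b,x)\mapsto j_x^r(a+b)$ is a submersion on $T\times\mathbb T^n$. By parametric transversality, $j^r(a+b)$ is transverse to all these manifolds for almost every $b$. ∎

We call such seeds *generic*; the sets $S_i$ are specified below. For $n\ge3$ we also use the functions
$$
z_1=x_1+ix_2,\quad z_2=x_3+i|z_1|^2,\quad z_j=x_{j+1}\ \ (3\le j<n),\quad z_n=\bar z_1 .\tag{3.6}
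$$
Their differentials form a coframe on $\mathbb R^n$. The last field of the dual frame is Lewy's field $W_0=\frac12(\partial_1+i\partial_2)-iz_1\partial_3$. Since $[W_0,\bar W_0]=2i\partial_3$, the fields $W_0$, $\bar W_0$ and $[W_0,\bar W_0]$ are independent.

### 3.5. Odd dimensions

**Lemma 3.3.** *Let $n=2k+1$ and let $Z$ be an invariant field. If $Z(l)\ne0$, then $l$ is a contact seed and $Z(l)$ is a constant multiple of $R$.*

*Proof.* Define $W$ by
$$
i_W\mu=\big((k+2)\Delta\,da-d\Delta\wedge a\big)^k .
$$
This field is polynomial in the jet of $a$. Where $\Delta\ne0$, it is a nonvanishing multiple of $R$, by (3.3).

The condition $\Delta=0$ has real codimension 2. For $k\ge1$, the condition $W\wedge\bar W\wedge[W,\bar W]=0$ defines a real algebraic set of jets. This set is proper, because $dz_n+\sum_{j\le k}z_{2j-1}dz_{2j}$ has Reeb field $W_0$. So for a generic seed the set $\{\Delta\neq0\}$ is connected and dense, and for $k\ge1$ the Lewy points of $R$ are dense in it.

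Take a generic seed, a ball $V\subset\{\Delta\ne0\}$ and $f\in C_0^\infty(V)$. The seed $(1+\varepsilon f)l$ has normalized form $(1+\varepsilon f)^{1/(k+2)}\alpha$. Differentiating (3.4) in $\varepsilon$ gives $(k+2)L_Y\alpha=-(Zf)\alpha$. Evaluating on $R$, we get
$$
(k+2)\,R\big(\alpha(Y)\big)=-Zf .
$$
By Hörmander's theorem and continuity, $Z=cR$ on $V$ for some function $c$. For $k=0$ this is automatic. Then $dc=L_Z\alpha=0$.

Put $g=a(Z)$, so that $g^{k+2}=c^{k+2}\Delta$ on $V$. Since $\{\Delta\ne0\}$ is connected and dense,
$$
Z\wedge W=0,\qquad g(x)^{k+2}\Delta(x')=g(x')^{k+2}\Delta(x)\quad\text{for all }x,x'.
$$
By continuity in $l$, these identities hold for every seed in $\mathcal U$. So whenever $\Delta\not\equiv0$, we have $g^{k+2}=C\Delta$ with a constant $C$. If $C=0$, then $Z=0$ on $\{\Delta\ne0\}$.

Suppose first that $\Delta$ has no zeros and $Z(l)\ne0$. Then $C\neq0$. If $c^{k+2}=C$, the function $g/c$ is a global root of $\Delta$, and $Z=cR$.

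Suppose now that $\Delta(x_0)=0$. Up to a constant, $\Delta$ is the Pfaffian of the skew matrix with entries $\partial_ia_j-\partial_ja_i$, bordered by the $a_i$. It is therefore an irreducible polynomial. In the hypersurface $\Delta=0$ of 2-jets, the condition $d\Delta\ne0$ is Zariski open. It holds at the origin for $x\,dx$ if $n=1$, and otherwise for
$$
dx_n+x_1^2dx_2+\sum_{2\le j\le k}x_{2j-1}dx_{2j}.
$$
Hence it holds on a dense subset of the hypersurface. So $l$ is a limit of trigonometric polynomial seeds with $\Delta(x_0)=0$ and $d\Delta(x_0)\ne0$. For these seeds, differentiating $g^{k+2}=C\Delta$ at $x_0$ gives $C=0$. As $\{\Delta\ne0\}$ is dense for them, $Z=0$. Thus $Z(l)=0$ by continuity. ∎

### 3.6. Even dimensions

Let $n=2k+2$, and now define $W$ by $i_W\mu=a\wedge(da)^k$. Where $W\ne0$, it spans the kernel of $da$ restricted to $\ker a$. Thus $a(W)=0$ and $i_Wda=qa$ for some function $q$. For every vector field $X$,
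$$
\big(L_Xa+(\operatorname{div}X)a\big)(W)=(W-q)\big(a(X)\big).\tag{3.7}
$$

**Lemma 3.4.** *Let $Z$ be an invariant field on $\mathcal U$.*

(a) *For every seed in $\mathcal U$, we have $Z\wedge W=0$ at the Lewy points of $W$.*

(b) *Suppose that $Z\wedge W\equiv0$ for all seeds in an open set $\mathcal U'\subset\mathcal U$. Then, for these seeds, $Z$ vanishes at the Lewy points of $W$.*

*Proof.* (a) On a small ball $V$ around a Lewy point choose a 1-form $\beta$ with $\beta(W)=1$. Take $m=f\beta\otimes\mu$ in (3.2), with $f\in C_0^\infty(V)$. By (3.7),
$$
(W-q)\big(a(Y)\big)=-Zf-\big((L_Z\beta)(W)+\operatorname{div}Z\big)f .
$$
Hörmander's theorem gives the claim.

(b) Suppose that $Z\neq0$ at a Lewy point $x_0$. Near the closure of a small ball $V\ni x_0$ we have $Z=\phi W$ with $\phi\ne0$. Put $\alpha=\phi^{1/(k+2)}a$ and $\nu=\phi^{-1/(k+2)}\mu$. Then
$$
l=\alpha\otimes\nu,\qquad i_Z\nu=\alpha\wedge(d\alpha)^k .
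$$
We have $L_Z\alpha=i_Zd\alpha=e\alpha$ for some function $e$, and $L_Z\nu=(d\alpha)^{k+1}$. Contraction with $Z$ shows that $(d\alpha)^{k+1}=(k+1)e\nu$. Hence $0=L_Zl=(k+2)e\,l$, and
$$
(d\alpha)^{k+1}=0 .\tag{3.8}
$$

For $f\in C_0^\infty(V)$ and small $\varepsilon$, the same argument applies to the seed $l+\varepsilon f\,dx_j\otimes\nu$. Its normalized form is $s_\varepsilon(\alpha+\varepsilon f\,dx_j)$, where $s_0=1$. Put $v=\partial_\varepsilon s_\varepsilon|_{\varepsilon=0}$. Differentiating (3.8) gives $d(v\alpha+f\,dx_j)\wedge(d\alpha)^k=0$, that is,
$$
Zv=-Q_jf,\qquad\text{where}\quad i_{Q_j}\nu=dx_j\wedge(d\alpha)^k .
$$
Since $x_0$ is a Lewy point of $Z$, Hörmander's theorem makes every $Q_j(x_0)$ a multiple of $Z(x_0)$.

On the other hand, $d\alpha$ has rank exactly $2k=n-2$. So $(d\alpha)^k$ is a nonzero decomposable $(n-2)$-form, and the vectors $Q_j(x_0)$ span a plane. This is a contradiction. ∎

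**Lemma 3.5.** *If $n\ge4$ is even, every invariant field is zero. If $n=2$, every invariant field vanishes at all seeds that are not elliptic.*

*Proof.* Let $n\ge4$. For $a=dz_{n-1}+\sum_{j\le k}z_{2j-1}dz_{2j}$, the field $W$ is a nonvanishing multiple of $W_0$. As before, the Lewy points of a generic seed are therefore dense. Lemma 3.4(a) and continuity give $Z\wedge W\equiv0$ on all of $\mathcal U$. Lemma 3.4(b) and continuity then give $Z=0$.

Let $n=2$, and let $\mathcal U'\subset\mathcal U$ be the open set of seeds for which $D$ takes both signs. The map $a\mapsto D$ is a submersion on $\mathbb C^2\setminus\{0\}$. So if $D(x_0)=0$, an arbitrarily small change of the 1-jet of $a$ gives $D(x_0)=0$ and $dD(x_0)\ne0$. Thus every nonelliptic seed of $\mathcal U$ is in the closure of $\mathcal U'$, and it suffices to treat $\mathcal U'$.

The jet conditions $a=0$, $D=dD=0$ and $D=WD=0$ have codimensions at least 4, 3 and 2. So for a generic seed in $\mathcal U'$, the field $W$ has no zeros, and $\Sigma=\{D=0\}$ is a nonempty smooth curve. Moreover, $WD\ne0$ on an open dense subset $\Sigma'\subset\Sigma$.

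The points of $\Sigma'$ are Lewy points. To see this, rescale $W$ locally to $\partial_1+w\partial_2$, interchanging the coordinates if necessary. Then $D$ is a nonvanishing multiple of $\operatorname{Im}w$. On $\Sigma$ we have $\bar W=W$ and $[W,\bar W]=-2i\,W(\operatorname{Im}w)\,\partial_2$.

For such a generic seed the following uniqueness property holds:

> If $g$ is smooth, $Wg=hg$ with $h$ real-analytic, and $g=0$ on $\Sigma'$, then $g\equiv0$.

Indeed, $\Sigma'$ is noncharacteristic, so Holmgren's theorem gives $g=0$ near $\Sigma'$. Off $\Sigma$ the equation is elliptic with analytic coefficients, so $g$ is analytic there. Every component of $\mathbb T^2\setminus\Sigma$ has a point of $\Sigma'$ on its boundary, which proves the property.

Apply it to $g=a(Z)$, using (3.7) and Lemma 3.4(a). We get $Z\wedge W\equiv0$ for generic seeds of $\mathcal U'$, and hence on all of $\mathcal U'$. For a generic seed write $Z=\phi W$. Then (3.1) reads
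$$
W\phi+(q+\operatorname{div}W)\phi=0,
$$
and $\phi=0$ on $\Sigma'$ by Lemma 3.4(b). Hence $\phi\equiv0$, and $Z=0$ on $\mathcal U'$ by continuity. ∎

### 3.7. The loop algebra

Let $\tilde{\mathcal G}=C^\infty(\mathbb S^1;\mathcal G)$, with regular dual $\tilde{\mathcal G}^*=C^\infty(\mathbb S^1;\mathcal G^*)$. Invariant fields are defined as before. Let $Z$ be one, and fix a loop $l$ in its domain and $\lambda\in\mathbb S^1$. Regard $m\in\mathcal G^*$ as a constant loop. Then
$$
l(\lambda)+m\longmapsto Z(l+m)(\lambda)
$$
is an invariant field near $l(\lambda)\in\mathcal G^*$. Lemmas 3.1, 3.3 and 3.5 therefore give our first main result.

**Theorem 3.6.** *Let $Z$ be an invariant field on an open subset of $\tilde{\mathcal G}^*$, for example the gradient of a Casimir invariant. For every loop $l$ in its domain and every $\lambda\in\mathbb S^1$, the following hold.*

(a) *If $n$ is odd, then $Z(l)(\lambda)\in\mathbb C\,\nabla\kappa(l(\lambda))$ when $l(\lambda)$ is a contact seed, and $Z(l)(\lambda)=0$ otherwise.*

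(b) *If $n=2$, then $Z(l)(\lambda)\in\mathbb C\,\nabla\sigma(l(\lambda))\oplus\mathbb C\,\nabla\tau(l(\lambda))$ when $l(\lambda)$ is elliptic, and $Z(l)(\lambda)=0$ otherwise.*

(c) *If $n\ge4$ is even, then $Z=0$.*

*The same statements hold on $\mathcal G^*$. Conversely, near a constant contact or elliptic loop, the Fourier coefficients of $\kappa(l(\lambda))$, respectively of $\sigma(l(\lambda))$ and $\tau(l(\lambda))$, are Casimir invariants.*

**Remark 3.7.** Under the reality condition $l(\bar\lambda)=\overline{l(\lambda)}$, statements (a)–(c) hold at every $\lambda\ne\pm1$. One uses the perturbations $m'+\lambda m''$ with real $m',m''$.

The theorem also applies to the algebra with $\partial/\partial\lambda$ terms in [1, Section 5]. On $|\lambda|=1$ this is the algebra of complex vector fields on $\mathbb T^{n+1}$. It therefore has at most two independent Casimir invariants on any open set of smooth seeds.

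## 4. Heavenly equations: the Lie-algebraic scheme for $n\le2$

We now expand at $\lambda=\infty$, as in [1]. Let $\mathcal A$ be a Lie algebra with regular dual $\mathcal A^*$ and coadjoint action $\langle\xi\cdot m,\xi'\rangle=-\langle m,[\xi,\xi']\rangle$. Fix $m_0\in\mathcal A^*$, and let $\mathcal M$ be the space of formal series
$$
m=m_0+\sum_{i\ge1}m_i\lambda^{-i}.
$$
We consider functionals of finitely many $m_i$ with smooth gradients $f_i=\delta f/\delta m_i\in\mathcal A$. For $p\ge0$ put
$$
\{f,g\}_p=\sum_{i,j>p}\langle m_{i+j-p-1},[f_i,g_j]\rangle-\sum_{1\le i,j\le p}\langle m_{i+j-p-1},[f_i,g_j]\rangle,\tag{4.1}
$$
where $m_i=0$ for $i<0$.

These are the standard compatible brackets of the $\mathcal R$-structure [19]. To see this, put
$$
[\xi,\xi']_{\mathcal R}=[\xi_+,\xi'_+]-[\xi_-,\xi'_-],\qquad (m,\xi)_p=\operatorname{res}\lambda^p\langle m,\xi\rangle ,
$$
where $\operatorname{res}$ takes the coefficient of $\lambda^{-1}$. Then (4.1) equals $(m,[\nabla f,\nabla g]_{\mathcal R})_p$, with $\nabla f=\sum f_i\lambda^{i-p-1}$. Adding terms of order $\lambda^{-p-1}$ or lower to a gradient does not change this expression, so it is well defined on $\mathcal M$. A nonzero combination $\sum c_p\{\,,\}_p$ is the Lie–Poisson bracket of the Lie product $\chi^{-1}[\chi\xi,\chi\xi']_{\mathcal R}$ for the pairing $(\,,)_0$, where $\chi=\sum c_p\lambda^{-p}$. This gives compatibility.

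We need the AKS theorem in the following form.

**Lemma 4.1.** *Let $\gamma_j(m)=\sum_{s\ge0}\gamma_{j,s}(m)\lambda^{-s}$ satisfy $\delta\gamma_j=\langle\delta m,\xi_j\rangle$, where $\xi_j\in\mathcal A[[\lambda^{-1}]]$ and $\xi_j\cdot m=0$. Then the $\gamma_{j,s}$ are in involution for every bracket (4.1). For the $p$-th bracket, $\gamma_{j,r+p+1}$ generates the flow*
$$
\partial m/\partial t_{j,r}=-(\lambda^r\xi_j)_+\cdot m .
$$

*Proof.* A gradient of $h=\gamma_{j,r+p+1}$ is $\xi=\lambda^r\xi_j$. Since $(m,[\xi,\cdot\,])_p=0$,
$$
\{h,f\}_p=(m,[\xi_+,\nabla f])_p=-(\xi_+\cdot m,\nabla f)_p .
$$
This gives the flow. The middle expression vanishes when $\nabla f\cdot m=0$, which gives involutivity. ∎

Take $\mathcal A=\mathcal G$ and $m_0=l_0=(c\cdot dx)\otimes\mu$, where
$$
c=1\ \text{ if } n=1,\qquad c=(1,i)\ \text{ if } n=2 .
$$
For a dressing $\Psi$ and a series $\gamma\in c+\lambda^{-1}\mathbb C^n[[\lambda^{-1}]]$, put
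$$
l_{\gamma,\Psi}=\Big(\sum_j\gamma_j(\lambda)\,d\psi^j\Big)\otimes d\psi^1\wedge\dots\wedge d\psi^n.\tag{4.2}
$$

**Lemma 4.2.** *For $n\le2$, every $l\in\mathcal M$ is uniquely of the form (4.2). The coefficients $\gamma_{j,s}$ and $\Psi_s$ are continuous polynomial functions of $l_1,\dots,l_s$. Moreover,*
$$
\delta\gamma_j=\langle\delta l,X_j\rangle,\qquad L_{X_j}l=0 .
$$

*Proof.* The 1-form multiplying $\lambda^{-s}\mu$ in (4.2) is
$$
\sum_j\gamma_{j,s}dx_j+d(c\cdot\Psi_s)+(\operatorname{div}\Psi_s)\,c\cdot dx,
$$
plus a differential polynomial in the coefficients of lower index. The zero Fourier mode determines the $\gamma_{j,s}$.

On a mode $\omega\in\mathbb Z^n\setminus\{0\}$, the operator acting on $\Psi_s$ is $2\pi i(\omega c^\top+c\,\omega^\top)$. The matrix in parentheses has determinant $2\omega$ for $n=1$ and $(\omega_1+i\omega_2)^2$ for $n=2$. Its inverse is therefore $O(|\omega|^{-1})$. The first two assertions follow by induction on $s$.

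Next, $L_{X_j}d\psi^i=0$, so $L_{X_j}l=0$. With $Y=\sum_i\delta\psi^iX_i$ we have
$$
\delta l=\Big(\sum_i\delta\gamma_i\,d\psi^i\Big)\otimes d\psi^1\wedge\dots\wedge d\psi^n+L_Yl .
$$
Pair this with $X_j$. The last term gives $\langle L_Yl,X_j\rangle=-\langle L_{X_j}l,Y\rangle=0$. The first gives $\delta\gamma_j$, because $\int d\psi^1\wedge\dots\wedge d\psi^n=1$. ∎

Comparison with (3.3) and (3.5) identifies these series. They are the expansions of $\gamma_1=\kappa^2$ for $n=1$, and of $\gamma_1=\sigma$ and $\gamma_2=\sigma\tau$ for $n=2$.

By Lemmas 4.1 and 4.2, the AKS flows are
$$
\partial l/\partial t_{j,r}=-L_{A_{j,r}}l.\tag{4.3}
$$
The map (4.2) is an invertible change of coordinates. By the Leibniz rule it carries the flows (2.1), with $\gamma$ constant, to (4.3). In the same way it carries (2.4) to $\partial_{t_b}l=-L_{B_b}l$. The $\gamma_{j,s}$ with $s\ge1$ are among the coordinates, so they are independent. Together with Proposition 2.1, this proves our second main result.

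**Theorem 4.3.** *Let $n\le2$ and $p\ge0$.*

(a) *The functionals $\gamma_{j,s}$, $s\ge1$, are independent and in involution for all the compatible brackets (4.1). For the $p$-th bracket, $\gamma_{j,r+p+1}$ generates (4.3). In the coordinates (4.2), these commuting flows keep $\gamma$ constant and are exactly the Lax–Sato hierarchy (2.1).*

(b) *Every periodic Lax–Sato system arises in this way. Let $\Psi(t)$ be its dressing and let $\gamma$ be any series as above, independent of $t$. Then $l_{\gamma,\Psi(t)}$ solves Hamilton's equations for the $p$-th bracket with the Hamiltonians*
$$
h_b=\sum_{j,r}c_b^{j,r}(t)\,\gamma_{j,r+p+1},
$$
*and $B_b=(\nabla h_b)_+$ along this trajectory.*

The phase space here is the infinite chain of coefficients of $l$. No convergence in $\lambda$ is asserted.

## 5. Periodic heavenly equations: Examples

### 5.1. The hyper-Hermitian equation

Let $n=2$ and regard $w=\Psi_1$ as a vector field. Then $A_{j,1}=\lambda\partial_j-w_{x_j}$. With $y=t_{1,1}$ and $t=t_{2,1}$, relation (2.2) becomes the two-component hyper-Hermitian equation [8]:
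$$
w_{x_1t}-w_{x_2y}+[w_{x_1},w_{x_2}]=0.\tag{5.1}
$$

Conversely, let $w$ be a smooth solution on $\Omega\times\mathbb T^2$, with $\Omega$ connected. Subtract its mean over the torus, which does not enter (5.1). Then $B_j=\lambda\partial_j-w_{x_j}$ defines a periodic Lax–Sato system. Equation (2.3) gives $\Psi_1=w$, so $B_j=A_{j,1}$.

Hence, for each fixed $\gamma$, the map $l\mapsto w$ is a bijection between the joint trajectories of the Hamiltonians $\gamma_{1,p+2},\gamma_{2,p+2}$ and the smooth zero-mean periodic solutions of (5.1).

### 5.2. The second Plebański equation

For $w=u_{x_1}\partial_2-u_{x_2}\partial_1$ with periodic $u$, equation (5.1) says that the left side of
$$
u_{tx_1}-u_{yx_2}+u_{x_1x_1}u_{x_2x_2}-u_{x_1x_2}^2=0
$$
is independent of $x$. This side has zero mean, so the two equations are equivalent. Thus every smooth doubly periodic solution is an AKS trajectory. For $\gamma=c$ its seed is
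$$
l=\big(dx_1+i\,dx_2+\lambda^{-1}d(iu_{x_1}-u_{x_2})+\dots\big)\otimes\mu .
$$
Up to a factor $\lambda$, the seed in [1] is the two-term truncation of the analogous series with the nonelliptic vector $c=(1,1)$.

### 5.3. The Mikhalev–Pavlov equation

The equation $u_{xt}+u_{yy}=u_yu_{xx}-u_xu_{xy}$ is the compatibility condition for
$$
B_y=(\lambda+u_x)\partial_x,\qquad B_t=(\lambda^2+\lambda u_x-u_y)\partial_x .
$$
Put $e=\int(u_y+u_x^2)\,dx$. Equation (2.3) gives $\partial_x\Psi_1=-u_x$ and $\partial_x\Psi_2=u_y+u_x^2-e$. Hence $B_y=A_{1,1}$ and $B_t=A_{1,2}-eA_{1,0}$. For $\gamma=1$ the seed is
$$
l=\big(1-2u_x\lambda^{-1}+(2u_y+3u_x^2-2e)\lambda^{-2}+\dots\big)\,dx\otimes dx .
$$
Truncation after two terms produces the constraint mentioned in the Introduction. The full series imposes none.

## 6. The extended Lie-algebraic structure in arbitrary dimension

For $n\ge3$, passing to formal series does not supply the missing invariants. Suppose that a seed $l=l_0+\lambda^{-1}b\otimes\mu+\dots$ is annihilated by $n$ fields $\partial_j+\lambda^{-1}Y_j+\dots$. Then $l_0=\alpha_0\otimes\mu$ with a constant form $\alpha_0$, and
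$$
d\big(\alpha_0(Y_j)\big)+(\operatorname{div}Y_j)\,\alpha_0=-\partial_jb .
$$
If $\alpha_0=0$, then $b$ is constant. Otherwise, applying $\alpha_0\wedge d$ shows that the exact form $\alpha_0\wedge db$ is constant, so it vanishes. In both cases $b$ is constrained when $n\ge3$.

We therefore enlarge the algebra by a semidirect product of the kind used in continuum mechanics [20]. Let $\mathcal V$ be the space of $n$-tuples $\beta=(\beta_i)$ of $(n-1)$-forms modulo exact forms. Put $\mathcal S=\mathcal G\ltimes\mathcal V$, with
$$
[(X,\beta),(Y,\beta')]=\big([X,Y],\,L_X\beta'-L_Y\beta\big).
$$
Its regular dual consists of the pairs $(l,\theta)$, where $\theta=(\theta^i)$ is an $n$-tuple of closed 1-forms. The pairing is $\langle l,X\rangle+\sum_i\int\theta^i\wedge\beta_i$. Since $\int\theta^i\wedge L_Y\beta_i=\int\theta^i(Y)\,d\beta_i$, the coadjoint action is
$$
(X,\beta)\cdot(l,\theta)=\Big(L_Xl+\sum_i\theta^i\otimes d\beta_i,\ L_X\theta\Big).\tag{6.1}
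$$

Suppose that $\theta$ is a coframe, with dual frame $X_j$. Write $l=\sum_i\theta^i\otimes\rho_i$ and define the local functionals $\gamma_j=\int\rho_j=\langle l,X_j\rangle$. Then
$$
\delta\gamma_j=\langle\delta l,X_j\rangle-\sum_i\int\delta\theta^i\wedge i_{X_j}\rho_i,
\qquad\text{so}\qquad
\nabla\gamma_j=\big(X_j,\,(-i_{X_j}\rho_i)_i\big).
$$
We have $L_{X_j}\theta=0$ and $L_{X_j}l=\sum_i\theta^i\otimes d\,i_{X_j}\rho_i$. By (6.1), the $\gamma_j$ are Casimir invariants.

Apply Lemma 4.1 with $\mathcal A=\mathcal S$ and $m_0=((c\cdot dx)\otimes\mu,\,dx)$, for any $c\in\mathbb C^n$. Closed forms $\beta$ are central in $\mathcal S$. So the periods of the coefficients of $\theta$ are Casimir functions of all the brackets (4.1), and we may restrict to $\theta=d\Psi$ with $\Psi$ a dressing. By (6.1), the $\theta$-components of the flows are exactly (2.1).

For the seeds (4.2) we have $\rho_i=\gamma_i\,d\psi^1\wedge\dots\wedge d\psi^n$, so the forms $i_{X_j}\rho_i$ are closed. At these points the flows act by $-L_{A_{j,r}}$ on both $l$ and $\theta$. Proposition 2.1 now gives the following.

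**Theorem 6.1.** *For every $n$, the local functionals $\gamma_{j,s}$ on the loop dual of $\mathcal S$ are in involution for all the brackets (4.1), and their flows project onto the Lax–Sato hierarchy (2.1). Every periodic Lax–Sato system lifts to a trajectory $(l_{\gamma,\Psi(t)},d\Psi(t))$ of the Hamiltonians*
$$
h_b=\sum_{j,r}c_b^{j,r}(t)\,\gamma_{j,r+p+1}
$$
*for the $p$-th bracket. Along this trajectory, $B_b$ is the vector field component of $(\nabla h_b)_+$.*

Theorems 4.3 and 6.1 concern Lax fields polynomial in $\lambda$. They do not cover fields with poles at finite $\lambda$ or with $\partial/\partial\lambda$ terms.

## 7. Local bi-Hamiltonian structures in odd dimensions

For $n=2k+1\ge3$, Theorem 3.6 leaves the unextended scheme with the single invariant $\kappa$. We describe the flows it generates by the argument shift of Mishchenko and Fomenko [21].

Fix a contact form, for example $\alpha_0=dx_n+\sum_{j\le k}e^{2\pi ix_{2j-1}}dx_{2j}$. Put $\nu_0=\alpha_0\wedge(d\alpha_0)^k$ and $l_0=\alpha_0\otimes\nu_0$. By (4.1), the seeds $l=l_0+\lambda^{-1}m$ form a Poisson submanifold for $p=0$ and $p=1$, with
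$$
\{f,g\}_0=\langle m,[\nabla f,\nabla g]\rangle,\qquad \{f,g\}_1=-\langle l_0,[\nabla f,\nabla g]\rangle ,
$$
where the gradients are taken with respect to $m$.

Expand $\kappa(l)=\sum\kappa_s\lambda^{-s}$ and the Reeb field $R=\sum R_s\lambda^{-s}$. By (3.3), the fields $R_s$ and the densities of the $\kappa_s$ are differential polynomials in $m$. Lemma 4.1, applied to $\frac{k+2}{k+1}\kappa$, gives the commuting local bi-Hamiltonian equations
$$
\frac{\partial m}{\partial t_r}=-L_{R_r}m=L_{R_{r+1}}l_0,\qquad r\ge0 .
$$

Their conservation laws $\kappa_s$, $s\ge1$, are in involution. They are also independent, because for $m=v\,l_0$ we have
$$
\kappa_s=\binom{(k+1)/(k+2)}{s}\int v^s\,\nu_0 ,
$$
and these binomial coefficients are nonzero. For $n=1$ the flow with $r=1$ is the Hopf equation $m_t=\frac32mm_x$.
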